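\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\To}{\rightarrow}
\DeclareMathOperator{\ind}{ind}

\title[Geodesic periods of Besse orbifolds]{On the geodesic periods of Besse orbifolds\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Riemannian orbifold of odd dimension at least five all of whose geodesics are closed. We prove that the lengths of its prime geodesics, counted with multiplicity, are independent of the metric up to scaling. In every dimension we prove that the marked length spectrum of an orbifold covered by a Zoll manifold is a diffeomorphism invariant. In even dimensions, and for fundamental groups of odd order, we compute it from the local groups.
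\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold or orbifold is called \emph{Besse} if all its geodesics are closed. A Besse manifold is \emph{Zoll} if its prime geodesics all have the same length. Berger conjectured that simply connected Besse manifolds are Zoll. This was confirmed for the $2$-sphere by Gromoll and Grove \cite{GG}, for topological spheres of dimension at least $4$ by Radeschi and Wilking \cite{RW}, and in dimension $3$ in a recent preprint of Dittmer \cite{Di}. For real projective spaces see \cite{Pr,LS}.

On a Besse orbifold prime geodesics of different lengths are the rule. Lange found the right substitute for Berger's conjecture in dimension $2$: up to scaling, these lengths do not depend on the Besse metric \cite{La}. His proof uses the classification of Seifert fiberings of $3$-manifolds, which has no counterpart in higher dimensions. In odd dimensions, Amann, Lange and Radeschi showed that every Besse orbifold is covered by a topological sphere \cite{ALR}. This says nothing yet about the exceptional geodesics, which are those whose lifts are translated by a deck transformation. We prove that Lange's theorem holds for them as well.

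\begin{thmA}
Let $\Orb$ be a Besse orbifold of odd dimension $n\geq 5$ or, more generally, a Besse orbifold covered by a homotopy sphere of dimension $n\geq 4$. Then the periods of the oriented prime geodesics of $\Orb$, counted with multiplicity, are determined up to scaling by the diffeomorphism type of $\Orb$.
\end{thmA}

Multiplicities take values in $\mathbb N\cup\{\infty\}$. We do not assume that the deck group acts linearly.

Part of the argument works for all Zoll manifolds, including those of projective type. Let $\Orb=M/\Gamma$, where $M$ is a simply connected Zoll manifold whose prime geodesics have length $1$. For $g\in\Gamma$ and $t\in\R$ let $Z(g,t)$ be the space of oriented geodesics of $M$ that $g$ translates by $t$. For $t>0$ it is nonempty if and only if $\Orb$ has a closed geodesic of period $t$ in the free homotopy class of $g$. These pairs $(g,t)$ form the \emph{marked length spectrum} of $\Orb$.

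\begin{thmB}
Let $\Orb=M/\Gamma$ be covered by a simply connected Zoll manifold, normalized as above, and let $g\in\Gamma$ and $t\in\R$.
\begin{enumerate}[label=(\roman*)]
\item The rational cohomology of $Z(g,t)$ vanishes in odd degrees.
\item The Euler characteristic of $Z(g,t)$ is the same for all such metrics on $\Orb$.
\end{enumerate}
In particular, all such metrics on $\Orb$ have the same marked length spectrum.
\end{thmB}

By \cite{ALR,RW,Di}, Theorem B applies to all Besse orbifolds of odd dimension $n\geq3$. If $\Orb$ also carries a locally symmetric metric, it reduces the computation of the spectrum to linear algebra (Section \ref{sub:models}). The next result needs no such model.

\begin{thmC}
In the situation of Theorem B suppose that $\dim \Orb$ is even and that $g$ has odd order. Then $\Orb$ has a closed geodesic of period $t>0$ in the class of $g$ if and only if $e^{2\pi i t}$ is an eigenvalue of $dg$ at some fixed point of $g$.
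\end{thmC}

These results do not settle the problem for all Besse orbifolds. We say nothing about bad orbifolds of even dimension. For covers of projective type we assume the Zoll property, which is predicted by Berger's conjecture, and we obtain the marked length spectrum but not the multiplicities of the prime periods. Also, unlike \cite{La}, we do not record which geodesics are self-inverse.

The proof has two independent halves. As in \cite{La}, we compare the geodesic flow on $T^1M$ with the topology of $T^1M$. The role of the Seifert invariants is taken over by Reidemeister torsion. Following Fried \cite{Fri} we express it through closed orbits, and the argument by which Franz and de Rham classified lens spaces and rotations (see \cite[\S12]{Mi}) then recovers the numbers $\chi(Z(g,t))$.

Torsion cannot see a family of geodesics with Euler characteristic zero, nor two families whose contributions cancel. We exclude both by Morse theory on a twisted loop space. This half is modeled on the perfectness theorem of \cite{RW}, from which we take the idea of combining large primes with a gap in the indices. The localization step follows \cite[\S2]{CDZ}; see also \cite{Wa}, and \cite{AS} for a related use of Smith theory. If $g$ has no fixed points the gap may be missing, and we replace it by a concatenation argument in the spirit of \cite{GH}.

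Section \ref{sec:pre} collects facts about Zoll manifolds and twisted loop spaces. Theorems B and A are proved in Section \ref{sec:proof}, and Theorem C in Section \ref{sec:local}. The appendix contains a short proof of the index parity and orientability theorems of \cite{Wi} and \cite{RW} in the twisted form that we need. It also shows that ``diffeomorphism'' cannot be weakened to ``homeomorphism'' when comparing Euler characteristics.

\section{Preliminaries}\label{sec:pre}

\subsection{Zoll manifolds}\label{sub:zoll}
Zoll manifolds are closed and connected, and we scale them so that the geodesic flow $\phi$ is a free action of $S^1=\R/\Z$ on $T^1M$. If $\dim M=n$, the manifold of oriented geodesics $\G M=T^1M/S^1$ has dimension $2n-2$. It is symplectic, and the symplectic class is a nonzero multiple of the Euler class of $T^1M\To \G M$ \cite[Ch.~2]{Be}. For an isometry $g$ of finite order $m$ we set
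\[
 C(g,t)=\{v\in T^1M \mid gv=\phi_tv\},\qquad Z(g,t)=C(g,t)/S^1 .
\]
These sets depend only on $t \bmod 1$ and are empty unless $mt\in\Z$. The fixed point set of $g$ in $\G M$ is the disjoint union of the $Z(g,t)$, $t\in\R/\Z$. Hence their components are closed symplectic submanifolds. Time reversal acts freely on $\G M$ and maps $Z(g,t)$ onto $Z(g,-t)$.

A component of positive dimension of the fixed point set of a group of isometries is again Zoll, with the same period. If $n\geq2$, the universal cover of $M$ is compact and its rational cohomology ring is generated by one element \cite[Thm.~7.37]{Be}. After rescaling it is Zoll too, because the prime geodesics of $M$ are freely homotopic to each other.

\begin{lem}\label{lem:G}
Let $M$ be a Zoll manifold of dimension $n\geq2$ and $g$ an isometry of finite order. Then $H^{\mathrm{odd}}(\G M;\Q)=0$. The eigenvalues of $g$ on $H^*(\G M;\Q)$ are $\pm1$, and its trace is determined by its action on $H^*(T^1M;\Q)$.
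\end{lem}
\begin{proof}
The Gysin sequence of the unit tangent bundle of the universal cover shows that the Betti numbers of $T^1M$ are at most $1$ and vanish in odd degrees below $n$. By the Gysin sequence of $T^1M\To\G M$ and induction, $H^j(\G M;\Q)=0$ for odd $j<n$. Poincar\'e duality gives the same for all odd $j$. So for even $j$ we have equivariant exact sequences
\[
0\To H^{j-1}(T^1M)\To H^{j-2}(\G M)\To H^j(\G M)\To H^j(T^1M)\To0,
\]
and the remaining claims follow.
\end{proof}

A diffeomorphism of orbifolds lifts to an equivariant diffeomorphism of their universal covers. Thus in Theorems A and B we have to compare two Zoll metrics on one manifold $M$ that are invariant under the same finite group $\Gamma$. For Theorem A this uses \cite{ALR} and \cite[Thm.~A]{RW}. We identify the two unit tangent bundles by radial projection. This identification is $\Gamma$-equivariant.

\subsection{Twisted loop spaces}\label{sub:loops}
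For the rest of this section $M$ is a simply connected Zoll manifold of dimension $n\geq3$, and $g$ is an isometry of order $m$. Let $\Lambda$ be the Hilbert manifold of curves $c:\R\To M$, locally of class $H^1$, with $c(s+1)=gc(s)$. It is connected. The circle $\T=\R/2m\Z$ acts on $\Lambda$ by translation and preserves the energy $E(c)=\int_0^1|c'|^2$. We refer to \cite{GT,Hi} for the Morse theory of $E$, and we call $\sqrt E$ the \emph{level}.

The critical set at level $0$ is the fixed point set $M^g$. At level $t>0$ it is $C(g,t)$, on which $\T$ acts with all isotropy groups of order $2mt$. Since $g^{-1}\phi_t$ has finite order, $E$ is a Morse--Bott function. For $0\leq t\in\frac1m\Z$ we write
\[
\Lambda^t=\{\sqrt E\leq t+\tfrac1{2m}\},\qquad \Lambda^{t-}=\Lambda^{t-1/m}.
\]
Up to equivariant homotopy, $\Lambda^t$ arises from $\Lambda^{t-}$ by attaching the negative disk bundle of $C(g,t)$.

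Let $\ind(v,t)$ be the index of $v\in C(g,t)$. Let $\lambda$ be the number of conjugate points in $(0,1)$ along a unit speed geodesic, counted with multiplicity, and put $\mu=\lambda+n-1$. All normal Jacobi fields are $1$-periodic. So the index form on $1$-periodic normal fields has index $\lambda$ and nullity $2n-2$, and every half-open interval of length $1$ contains $\mu$ conjugate points. Define $\varepsilon\in\Z/2$ by
\[
(-1)^\varepsilon=(-1)^{n-1}\deg g .
\]

\begin{lem}\label{lem:index}
Let $v\in C(g,t)$ with $t>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\ind(v,t)\equiv\varepsilon$. There is a class $w\in H^1(\Lambda;\Z/2)$ that restricts to the first Stiefel--Whitney class of every negative bundle at a positive level. It is invariant under the iteration maps $c(s)\mapsto c(ps)$ with $p\equiv1 \bmod 2m$.
\item $\ind(v,t+1)=\ind(v,t)+\mu$, and $\mu$ is even.
\item If $t<1$, then $\ind(v,t)+\ind(-v,1-t)+\dim_vZ(g,t)=\mu$.
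\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is proved in Section \ref{sub:parity}. The index is the number of conjugate points in $(0,t)$ plus a term that depends only on the differential of $g^{-1}\phi_t$ at $v$ \cite[\S1]{BTZ}. Together with (i) this gives (ii).

For (iii) consider normal fields along the geodesic of $v$. Let $V$ be the space of $1$-periodic fields, $V_1$ the space of fields on $[0,t]$ with $Y(t)=gY(0)$, and $V_2$ the space of fields on $[t,1]$ with $Y(t)=gY(1)$. The subspace $V_0=\{Y\in V\mid Y(t)=gY(0)\}$ has codimension $n-1$ both in $V$ and in $V_1\oplus V_2$. The left-hand side of (iii) is the dimension $e$ of the sum of the nonpositive space of $V_1$ and the negative space of $V_2$.

On the intersection of this sum with $V_0$ the index form is nonpositive. The intersection contains no nonzero Jacobi field, since such a field would vanish on $[t,1]$. Hence $e-(n-1)\leq\lambda$. In the same way, the positive space of $V_1$ and the nonnegative space of $V_2$ yield a subspace of $V$ of codimension at most $e+n-1$ that meets the nonpositive space of $V$ trivially. Hence $e+n-1\geq\lambda+2n-2$.
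\end{proof}

The action of $\T$ factors through a double covering of circles, so it lifts to the double cover of $\Lambda$ defined by $w$. \emph{From now on the homology and cohomology of subspaces of $\Lambda$ are taken with coefficients twisted by $w$.} The Thom isomorphism gives
\begin{equation}\label{eq:thom}
H^j_\T(\Lambda^t,\Lambda^{t-})\cong\bigoplus_Z H^{j-\ind Z}(Z),
\end{equation}
where $Z$ runs through the components of $Z(g,t)$ and the right-hand side is untwisted. This holds over $\Q$, and over $\F_p$ if $p\nmid 2mt$. Over $\Q$ the generator $u$ of $H^2(B\T)$ acts on the right as a nonzero multiple of the symplectic class.

\begin{lem}\label{lem:lift}
The map $H^j_\T(\Lambda;\Q)\To H^j(\Lambda;\Q)$ is onto for $j\equiv\varepsilon$.
\end{lem}
\begin{proof}
Consider the evaluation fibration $\Omega M\To\Lambda\To M$. If $w\neq0$, then $w$ is nontrivial on the fiber. The fundamental group of a connected $H$-space acts trivially on the homology of its connected coverings. So the twisted rational cohomology of the fiber vanishes, and hence so does that of $\Lambda$.

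Now let $w=0$. Let $M_\Q$ be a functorial rationalization of $M$ and let $M'=\mathrm{Map}(E\langle g\rangle,M_\Q)$. The fixed point set $Y$ of $g$ in $M'$ is a simply connected rational space with $\pi_*(Y)=(\pi_*(M)\otimes\Q)^g$, see \cite[Ch.~XI]{BK}. Both $\Lambda$ and the free loop space $\Lambda Y$ map $\T$-equivariantly to the twisted loop space of $M'$. By the evaluation fibrations, the first map is a rational homology equivalence and the second a weak equivalence. So we may replace $\Lambda$ by $\Lambda Y$.

If $n$ is even, the minimal model of $M$ has generators $x,y$ with $dy=x^{h+1}$, and $g$ acts on them by signs. If $n$ is odd, it has a single generator. This leaves three cases.
\begin{enumerate}[label=(\alph*)]
\item $n$ is even and $g^*x=x$. Then $Y\simeq M_\Q$ and $\varepsilon=1$.
\item $\deg g=(-1)^{n-1}$. Then $Y$ is an odd rational sphere and $\varepsilon=0$.
\item Otherwise $Y$ is contractible and $\varepsilon=1$.
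\end{enumerate}
A model of $\Lambda Y$ is obtained by adjoining a generator $\bar z=sz$ for each generator $z$ of the model of $Y$. Here $s$ is a derivation of degree $-1$ with $s^2=0=sd+ds$. The Borel construction has the differential $d+us$ \cite{VB}. In case (a) the odd cohomology of $\Lambda Y$ is spanned by the classes of $x^i\bar x\bar y^k$. In case (b) the even cohomology is spanned by the powers of $\bar z$, where $z$ is the only generator. All these elements are killed by $d$ and by $s$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We prove part (ii) of Theorem B in Section \ref{sub:euler} and part (i) in Section \ref{sub:even}. The remaining two subsections deduce Theorem A.

\subsection{Euler characteristics}\label{sub:euler}
Let a cyclic group $\langle g\rangle$ of order $m$ act smoothly on a closed manifold $Y$, such that $g$ has only the eigenvalues $\pm1$ on $H_*(Y;\Q)$. We identify an $m$-th root of unity $\zeta$ with the character $g\mapsto\zeta$. Given an equivariant triangulation, the complex
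\[
C_*(Y;\zeta)=C_*(Y)\otimes_{\Z\langle g\rangle}\Co_\zeta
\]
has one basis element for each orbit of simplices whose stabilizer lies in $\ker\zeta$. For $\zeta\neq\pm1$ it is acyclic. Let $\tau_\zeta(Y)$ be the absolute value of its torsion, normalized so that multiplication by $z$ from degree $1$ to degree $0$ has torsion $|z|$. It is an invariant of the smooth action \cite[\S12]{Mi}, \cite{Il1}. For $j\in(\Z/m)^\times$ we put
\[
\hat\tau_Y(j)=\sum_{\zeta\neq\pm1}\zeta^j\log\tau_\zeta(Y),
\]
and we write $\doteq$ for equality of functions of $j$ up to an additive constant. For a reduced fraction $a/d\in\Q/\Z$ let
\[
T(a/d)=\sum_{\xi^d=1,\ \xi\neq1}\xi^a\log|1-\xi| .
\]
This is an even function on $\Q/\Z$.

\begin{lem}\label{lem:torsion}
Let $Y\To B$ be the sphere bundle of an oriented equivariant vector bundle of even rank $2r$ over a closed manifold. Suppose that $g$ preserves the orientation of the fibers and has only the eigenvalues $\pm1$ on $H_*(B;\Q)$. For a component $F$ of $B^g$ let $2\pi t_1(F),\dots,2\pi t_r(F)$ be the rotation angles of $g$ in the fibers over $F$. Then
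\[
\hat\tau_Y(j)\doteq\sum_F\chi(F)\sum_{i=1}^rT(jt_i(F)).
\]
\end{lem}
\begin{proof}
Filter $Y$ by the preimages of the skeleta of a smooth equivariant triangulation of $B$. Over a simplex $\sigma$ with stabilizer $H$ the bundle is $H$-equivariantly the product of $\sigma$ with a fiber $S_\sigma$. This decomposition represents the simple equivariant homotopy type of $Y$, see \cite{Il2} and \cite{Lu}.

Let $\zeta\neq\pm1$. The homology of the $H$-complex $C_*(S_\sigma;\zeta|_H)$ vanishes unless $\zeta|_H=1$. In that case we use a point and the fundamental class as its basis. Thus the $E^1$-term of the filtration consists of two copies of the based acyclic complex $C_*(B;\zeta)$, in the rows $0$ and $2r-1$. In the formula for the torsion of a filtered complex \cite{Fre} these two rows cancel, and we obtain
\[
\log\tau_\zeta(Y)=\sum_\sigma(-1)^{\dim\sigma}f_\sigma(\zeta).
\]
Here $\sigma$ runs through the orbits of simplices, and $f_\sigma(\zeta)$ is the logarithm of the torsion of $S_\sigma$. It depends only on $\zeta|_H$.

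If $H\neq\langle g\rangle$, then $g^j\notin H$, so the sum of $\zeta^jf_\sigma(\zeta)$ over all $\zeta$ is zero. The terms with $\zeta=\pm1$ do not depend on $j$. Therefore
\begin{equation}\label{eq:loc}
\hat\tau_Y\doteq\sum_F\chi(F)\,\hat\tau_{S_F},
\end{equation}
where $S_F$ is a fiber over $F$.

If $S_F$ is a circle rotated by the reduced fraction $a/d$, its complex is zero unless $\zeta^d=1$. If $\zeta^d=1$, it is multiplication by $\xi-1$, where $\xi^d=1$ and $\xi^a=\zeta$. Hence $\hat\tau_{S_F}(j)\doteq T(ja/d)$, which settles the case $r=1$. For general $r$ choose an invariant complex structure on the fiber and apply the case $r=1$ to the Hopf fibration of $S_F$. This gives $\hat\tau_{S_F}(j)\doteq\sum_iT(jt_i(F))$, and \eqref{eq:loc} concludes the proof.
\end{proof}

The next statement is a form of Franz's independence lemma.

\begin{lem}\label{lem:franz}
Let $\delta:(\Z/m)^\times\To\Q$ be an even function such that $\sum_a\delta(a)=0$ and $\sum_a\delta(a)T(ja/m)\doteq0$. Then $\delta=0$.
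\end{lem}
\begin{proof}
Let $\psi$ be a nontrivial even Dirichlet character modulo $m$. Inserting $\log|1-\xi|=-\sum_{k\geq1}(\xi^k+\xi^{-k})/2k$ gives
\[
\sum_j\psi(j)T(j/m)=-m\sum_{k\geq1}\frac{\psi(k)}k=-mL(1,\psi)\neq0 .
\]
Multiplying the hypothesis by $\psi(j)$ and summing over $j$ thus shows that $\sum_a\delta(a)\overline{\psi(a)}=0$. The same holds for the trivial and the odd characters by assumption.
\end{proof}

\begin{prp}\label{prp:euler}
Let $g$ be a diffeomorphism of finite order of a closed connected manifold $M$. For every $t$ the number $\chi(Z(g,t))$ is the same for all $g$-invariant Zoll metrics on $M$.
\end{prp}
\begin{proof}
If $M$ is a circle, this is the invariance of the rotation number. So let $\dim M\geq2$, and let $\delta(t)$ be the difference of the Euler characteristics for two metrics. We use induction on the order $m$ of $g$. By time reversal $\delta$ is even. By the Lefschetz formula and Lemma \ref{lem:G} we have $\sum_t\delta(t)=0$. This settles the case $m=1$.

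Suppose that $t\in\frac1m\Z/\Z$ has order $d<m$. Then the vectors in $C(g,t)$ are tangent to the $g$-invariant components of $M^{g^d}$. These are Zoll for both metrics, and the order of $g$ on them divides $d$. Hence $\delta(t)=0$ by induction.

For each of the two metrics, Lemma \ref{lem:torsion} applies to $T^1M\To\G M$ by Lemma \ref{lem:G}. It gives
\begin{equation}\label{eq:fried}
\hat\tau_{T^1M}(j)\doteq\sum_{t\in\R/\Z}\chi(Z(g,t))\,T(jt).
\end{equation}
The left-hand side does not depend on the metric. By Lemma \ref{lem:franz}, $\delta$ also vanishes on the elements of order $m$.
\end{proof}

\subsection{Vanishing of odd cohomology}\label{sub:even}
In this subsection we prove the following statement.

\begin{prp}\label{prp:even}
Let $g$ be an isometry of finite order of a Zoll manifold $M$. Then $H^{\mathrm{odd}}(Z(g,t);\Q)=0$ for all $t$. In particular, every component of $Z(g,t)$ has positive Euler characteristic.
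\end{prp}

If $n\leq2$, then each component is a point or all of $\G M$, and we can use Lemma \ref{lem:G}. In general $Z(g,t)$ is a quotient by a finite group of a disjoint union of such spaces for the lifts of $g$ to the universal cover. So we may assume that we are in the situation of Section \ref{sub:loops}. The proof consists of the steps a)--d).

\medskip\noindent a) We begin with the critical manifolds of index zero.

\begin{lem}\label{lem:concat}
Let $C$ be a component of $C(g,\ell)$ of index $0$, where $\ell>0$. Let $k\geq1$ be an integer and $t=k+\ell$. Then, over any field, the summand $H_1(C)$ of $H_{k\mu+1}(\Lambda^t,\Lambda^{t-})$ lies in the kernel of the boundary map.
\end{lem}
\begin{proof}
Let $v:S^1\To C$ be a smooth loop with foot points $x(s)$. Let $P$ be the manifold of pairs $(s,\beta)$, where $\beta:[0,1]\To M$ is a loop of class $H^1$ based at $x(s)$. We equip $P$ with the energy of $\beta$. Define $\kappa:P\To\Lambda$ by running through $\beta$ in time $k/t$ and then through the geodesic segment of length $\ell$ in direction $v(s)$ in time $\ell/t$. Then
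\[
E(\kappa(s,\beta))=\tfrac tkE(\beta)+t\ell .
\]
So $\kappa$ maps $(\{E\leq k^2\},\{E<k^2\})$ to $(\{E\leq t^2\},\{E<t^2\})$.

The geodesic loops of length $k$ form the sphere bundle $x^*T^1M\subset P$. For fixed $s$ they are a nondegenerate critical manifold of index $k\mu-n+1$. Let $W\subset P$ be a small negative disk bundle over $x^*T^1M$. It has dimension $k\mu+1$ and contains the section $\sigma$ given by $v$. Since $n\geq3$, this section generates $\pi_1(W)$.

The only points of $W$ that $\kappa$ maps to critical points are those of $\sigma$. At such a point $d\kappa$ maps the $k\mu$-dimensional tangent space of the fiber of $W\To S^1$ injectively to a space on which the Hessian of $E$ is nonpositive. This space contains no nonzero null vector of the Hessian, because its elements vanish on an interval. Hence it projects isomorphically onto the negative space, which has dimension $k\mu$ by Lemma \ref{lem:index}(ii). It follows that $\kappa^*w$ is the orientation character of $W$. A short application of the negative gradient flow moves $\kappa(W\setminus\sigma)$ below the level $t$. So $\kappa_*[W,\partial W]$ is, up to sign, the class in $H_1(C)$ represented by $v$.

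A critical point of $P$ with $E<k^2$ is a geodesic loop of length less than $k$. The sum of its index and nullity exceeds the number of conjugate points in $(0,k)$ by at most one, so it is at most $k\mu-n+2<k\mu$. Therefore $H_{k\mu}(\{E<k^2\})$ vanishes for every coefficient system, and $[\partial W]$ is zero in this group.
\end{proof}

\noindent b) By Lemma \ref{lem:index}(ii) there is a constant $K$ such that
\[
\mu t-K\leq\ind C\leq\ind C+\dim C\leq\mu t+K
\]
for every critical component $C$ at a level $t\geq0$. Fix $0\leq a\in\frac1m\Z$. Let $p\equiv1\bmod 2m$ be a prime so large that there is an integer $k$ with
\[
\mu pa+K+1<k\mu<\mu p(a+\tfrac1m)-K-1 .
\]
By Lemma \ref{lem:G}, applied to the components of $M^g$, we may also assume that $H^{\mathrm{odd}}(Z(g,0);\F_p)=0$. Choose $j\in\{k\mu-1,k\mu\}$ with $j\equiv\varepsilon$. In this step and the next the coefficients are $\F_p$.

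We claim that $H^j_\T(\Lambda)\To H^j_\T(\Lambda^{pa})$ is onto. Since the indices tend to infinity, it suffices to show that for $t>pa$ the connecting map
\begin{equation}\label{eq:conn}
H^j_\T(\Lambda^{t-})\To H^{j+1}_\T(\Lambda^t,\Lambda^{t-})
\end{equation}
vanishes. If $t\geq p(a+\frac1m)$, all indices exceed $j+1$ and the target is zero. Otherwise $p\nmid2mt$. By \eqref{eq:thom} and Lemma \ref{lem:index}(i), the target is then a sum of odd cohomology groups of components $Z$ of $Z(g,t)$. For $t\in\Z$ these vanish by the choice of $p$. For $t\notin\Z$, Lemma \ref{lem:index} shows that a nonzero summand requires
\[
\lfloor t\rfloor\mu\leq\ind Z<j+1<\ind Z+\dim Z\leq\lceil t\rceil\mu .
\]
This forces $j=k\mu=\ind Z$ and $t=k+\ell$ with $0<\ell<1$. So the summand is $H^1(Z)$, where $Z=C/S^1$ and $C$ has index $0$ at level $\ell$. The map $H^1(Z)\To H^1(C)$ is injective, and the corresponding component of the nonequivariant connecting map vanishes by Lemma \ref{lem:concat}. Hence \eqref{eq:conn} vanishes.

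\medskip\noindent c) We show that
\begin{equation}\label{eq:onto}
H^i(\Lambda)\To H^i(\Lambda^a)\quad\text{is onto for all } i\equiv\varepsilon .
\end{equation}
Let $X\subset\Lambda$ be the fixed point set of the subgroup $\Z_p\subset\T$ of order $p$, and let $X'=X\cap\Lambda^{pa}$. The iteration map $c(s)\mapsto c(ps)$ identifies $(\Lambda,\Lambda^a)$ with $(X,X')$ up to homotopy, and it respects $w$.

The circle bundle $B\Z_p\To B\T$ has Euler class $pu=0$. By the Leray--Hirsch theorem $H^*_{\Z_p}=H^*_\T\oplus eH^*_\T$ for every pair of $\T$-spaces, where $e$ generates $H^1(B\Z_p)$. This has two consequences.

First, $\Lambda^{pa}$ is built equivariantly from manifolds of dimension at most $\mu pa+K$, and $\Z_p$ acts freely away from its fixed points. Hence $H^{j+1}_{\Z_p}(\Lambda^{pa},X')=0$, and $H^j_\T(\Lambda^{pa})\To H^j_\T(X')$ is onto. By step b), the map $H^j_\T(X)\To H^j_\T(X')$ is then onto as well.

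Second, $\Z_p$ acts trivially on $X$ and $X'$. Dividing the K\"unneth formula for $H^*_{\Z_p}$ by the multiples of $e$ gives compatible isomorphisms $H^*_\T(X)\cong H^*(X)[u]$ and $H^*_\T(X')\cong H^*(X')[u]$. Since $H^i(\Lambda^a)=0$ for $i>j$, this proves \eqref{eq:onto} over $\F_p$.

There are infinitely many admissible primes $p$, and the integral groups involved are finitely generated. So \eqref{eq:onto} also holds over $\Q$.

\medskip\noindent d) Now we use rational coefficients. For $i\equiv\varepsilon$ consider the Gysin sequence
\[
H^{i-2}_\T(\Lambda^a)\xrightarrow{u}H^i_\T(\Lambda^a)\To H^i(\Lambda^a)\To H^{i-1}_\T(\Lambda^a)\xrightarrow{u}H^{i+1}_\T(\Lambda^a).
\]
By Lemma \ref{lem:lift} and \eqref{eq:onto}, the map $H^i_\T(\Lambda)\To H^i(\Lambda^a)$ is onto. It follows that $u$ is injective on $H^{i-1}_\T(\Lambda^a)$. It also follows, by induction on $i$, that $H^i_\T(\Lambda)\To H^i_\T(\Lambda^a)$ is onto. This holds for every $a$.

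By the second statement, $H^{i+1}_\T(\Lambda^t,\Lambda^{t-})$ injects into $H^{i+1}_\T(\Lambda^t)$ for $t>0$. By the first, all powers of $u$ are injective on the latter group. But $u$ is nilpotent on $H^*_\T(\Lambda^t,\Lambda^{t-})$ by \eqref{eq:thom}. Hence $H^{i+1}_\T(\Lambda^t,\Lambda^{t-})=0$ for all $i\equiv\varepsilon$. In view of \eqref{eq:thom} this proves Proposition \ref{prp:even}. \qed

\medskip
Propositions \ref{prp:euler} and \ref{prp:even} together give Theorem B.

\subsection{Dimensions in the spherical case}\label{sub:dim}
To decide which geodesics are prime we need the dimensions of the spaces $Z(g,t)$. For spheres they are determined by the Euler characteristics.

\begin{lem}\label{lem:dim}
Let $M$ be a Zoll homotopy sphere of dimension $n\geq4$, let $g$ be an isometry of finite order, and let $0<t<1$. Put $\chi=\chi(Z(g,t))$. Then every component of $Z(g,t)$ has dimension $2\chi-2$ if $t\neq\frac12$, and dimension $2\chi-3-\deg g$ if $t=\frac12$.
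\end{lem}
\begin{proof}
We use rational coefficients. Since $\Lambda$ is simply connected, $w=0$. The index $\lambda$ of the prime geodesics is the lowest degree in which the free loop space of $M$ has mod $2$ homology relative to the constant loops. So $\lambda=n-1$ and $\mu=2n-2$.

By Proposition \ref{prp:even} the $\Q[u]$-module $\HH=H^*_\T(\Lambda,M^g)$ is concentrated in degrees $\equiv\varepsilon$. It has a decreasing filtration with quotients $Q_t=H^*_\T(\Lambda^t,\Lambda^{t-})$, $t>0$. We claim that $\HH$ has a free cyclic submodule $\HH'$ such that $\HH/\HH'$ has dimension at most $1$ in the degrees $n-1,2(n-1),\dots$ and vanishes in all other degrees.

Indeed, the space $Y$ in the proof of Lemma \ref{lem:lift} is a point or a rational sphere of dimension $q\in\{n,2n-1\}$. In the latter case $H^*_\T(\Lambda)$ is the sum of $\Q[u]\cdot1$ and one class in each degree $i(q-1)$, where $i\geq1$ and $i$ is odd if $q$ is even \cite{Hi,VB}. Now use the exact sequence of the pair. If $\varepsilon=1$, the components of $M^g$ have even dimension and $\chi(M^g)=2$, so $H^*(M^g)$ is even and $2$-dimensional. If $\varepsilon=0$, there are no critical manifolds of index $1$, so exactly one critical component has index $0$. Then $M^g$ is empty or a rational homology sphere of odd dimension. If $M^g\neq\emptyset$ we take for $\HH'$ the image of the connecting map, and otherwise $\HH'=\Q[u]\cdot1$. This proves the claim.

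Let $Q'_t\subset Q_t$ be the cyclic submodule induced by $\HH'$. As $t$ increases, the $Q'_t$ cut the degrees of $\HH'$ into consecutive intervals. The quotients $Q_t/Q'_t$ together make up $\HH/\HH'$, and $uQ_t\subset Q'_t$ because $n\geq4$. By Lemma \ref{lem:index}, $Q_t$ lies in degrees at most $\mu$ if $t<1$, and in degrees at least $\mu$ if $t>1$.

Suppose that $Q_t$ is not cyclic for some $t<1$. We first show that $Q_t/Q'_t$ vanishes in degree $\mu$. Assume that it does not. The top class of a symplectic component of positive dimension lies in $uQ_t$. So $Z(g,t)$ contains an isolated point of index $\mu$, and at least one further component. By Lemma \ref{lem:index}(iii) the reversed point has index $0$. Hence $\varepsilon=0$, this point is the absolute minimum, $M^g=\emptyset$, and $t$ is the highest critical level in $(0,1]$. The module $Q'_{1-t}$ is spanned by the class of the minimum.

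If $t=\frac12$, there is then no level at which the element of degree $2$ of $\HH'$ could occur. So let $t\neq\frac12$. The cohomology of the other components of $Z(g,1-t)$ injects into $Q_{1-t}/Q'_{1-t}$, and none of them has index $\mu$, since its reverse would be a second minimum. So there is exactly one, and it is a point of index $n-1$. Thus $n$ is odd and $Q_t$ lies in the degrees $n-1$ and $\mu$. The class of degree $n-1$ of $\HH/\HH'$ is used at level $1-t$, so $Q'_t$ is nonzero in degree $n-1$. The element of degree $n+1$ of $\HH'$ must therefore occur at level $t$ or at a level greater than $1$. Both are impossible, as $n+1<\mu$.

We conclude that $Q_t/Q'_t$ is one-dimensional, of degree $n-1$. This can happen for one value of $t$ only. By time reversal $Q_{1-t}$ is not cyclic either, so $t=\frac12$. For $t\neq\frac12$ the module $Q_t$ is therefore cyclic. This means that $Z(g,t)$, if nonempty, is connected and its cohomology is generated by the symplectic class. So its dimension is $2\chi-2$.

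Finally let $Z=Z(g,\frac12)$ be nonempty and let $2d$ be the largest dimension of a component. Time reversal is a free involution of $Z$, so $\chi$ is even. If $Q_{1/2}$ is cyclic, then $Z$ is connected and $\chi=d+1$. Lemma \ref{lem:index}(iii) gives $\ind Z+d=n-1$ with $d$ odd, so $\deg g=-1$. If $Q_{1/2}$ is not cyclic, then $n-1\equiv\varepsilon$, that is, $\deg g=1$. Since $Q'_{1/2}$ is cyclic of codimension one, $\chi=d+2$. So $Z$ is connected or the union of one component and a point. In the second case the free involution forces $Z$ to consist of two points. In all cases every component has dimension $2d=2\chi-3-\deg g$.
\end{proof}

\subsection{Prime geodesics}
We now prove Theorem A. Let $\Orb=M/\Gamma$ with $M$ as in Lemma \ref{lem:dim}. We call a quantity \emph{determined} if it is the same for all $\Gamma$-invariant Zoll metrics on $M$.

The group $\Gamma\times S^1$ acts on $T^1M$ by $(g,t)v=g\phi_{-t}v$. The stabilizer of $v$ depends only on the point $[v]\in\G M$ and projects injectively to $\Gamma$. The oriented prime geodesics of $\Orb$ are the points of $\G M/\Gamma$. The period of such a geodesic is $1/q$, where $q$ is the order of the projection of its stabilizer to $S^1$.

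Consider pairs $(H,F)$ of the following kind. The group $H<\Gamma\times S^1$ projects injectively to $\Gamma$, and $F$ is an $H$-invariant component of positive dimension of the fixed point set of $H\cap\Gamma$ in $M$. There are finitely many such pairs, and they do not depend on the metric. Let $Z(H,F)\subset\G F$ be the set of geodesics in $F$ whose stabilizer contains $H$. If $(g,t)$ generates the cyclic group $H/(H\cap\Gamma)$, this is the space $Z(g|_F,t)$ of the Zoll manifold $F$. By Propositions \ref{prp:euler} and \ref{prp:even}, its Euler characteristic is determined and each of its components has positive Euler characteristic.

Next we show that all components of $Z(H,F)$ have the same dimension and that this dimension is determined. Let $V$ be the tangent space of $\G M$ at a point of $Z(H,F)$. By Artin's induction theorem, $\dim V^H$ is a rational linear combination of the numbers $\dim V^h$, $h\in H$, with coefficients that depend only on $H$. If $h=(g,t)$ with $t\neq0$, then $\dim V^h$ is determined by Lemma \ref{lem:dim} and Proposition \ref{prp:euler}. If $h=(g,0)$, then $\dim V^h=2\dim F_g-2$, where $F_g$ is the component of $M^g$ that contains $F$.

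Let $e(H,F)$ be the sum of the Euler characteristics of those components of $Z(H,F)$ whose generic point has stabilizer exactly $H$. Sorting the components by their generic stabilizer gives
\[
\chi(Z(H,F))=\sum e(H',F'),
\]
where the sum runs over the pairs with $H'\supset H$ and $F'\subset F$ for which $Z(H',F')$ is nonempty and has the same dimension as $Z(H,F)$. By descending induction on $|H|$, all the numbers $e(H,F)$ are determined. By positivity, $e(H,F)\neq0$ if and only if some geodesic in $F$ has stabilizer $H$.

Now fix $q$ and consider the pairs $(H,F)$ for which the projection of $H$ to $S^1$ has order $q$. There are infinitely many prime geodesics of period $1/q$ if and only if one of these pairs satisfies $e(H,F)\neq0$ and $\dim Z(H,F)>0$. Otherwise their number is $\sum e(H,F)|H|/|\Gamma|$. This proves Theorem A. \qed

\section{Periods and local groups}\label{sec:local}

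In even dimensions the left-hand side of \eqref{eq:fried} can be computed from the second fibration of $T^1M$, the foot point projection. This yields a quantitative form of Theorem C.

\begin{thm}\label{thm:local}
Let $M$ be a simply connected Zoll manifold of even dimension $n$ and $g$ an isometry of odd order. For a component $F$ of $M^g$ let $m_F(t)$ be the multiplicity of $e^{2\pi it}$ as an eigenvalue of $dg$ on $T_xM\otimes\Co$, where $x\in F$. Then
\[
\chi(Z(g,t))=\frac12\sum_F\chi(F)\,m_F(t).
\]
\end{thm}
\begin{proof}
The components of the fixed point sets of the powers of $g$ are orientable and of even dimension. They are simply connected, because an orientation preserving deck transformation of their universal cover has positive Lefschetz number. So we can use induction on the order $m$ of $g$.

Let $\delta(t)$ be the difference of the two sides. It is an even function on $\frac1m\Z/\Z$. If $H^*(M;\Q)=\Q[x]/(x^{h+1})$, the exact sequences in the proof of Lemma \ref{lem:G} give $\chi(\G M)=\frac12n(h+1)=\frac12n\chi(M)$. As $m$ is odd, $g$ acts trivially on the rational cohomology of $M$ and of $\G M$. So the Lefschetz formula yields $\sum_t\delta(t)=0$, which settles the case $m=1$.

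If $t$ has order $d<m$, both sides are sums over the $g$-invariant components of $M^{g^d}$, and $\delta(t)=0$ by induction. Lemma \ref{lem:torsion}, applied to $T^1M\To M$, gives
\[
\hat\tau_{T^1M}(j)\doteq\frac12\sum_t\sum_F\chi(F)\,m_F(t)\,T(jt).
\]
Comparing this with \eqref{eq:fried} and applying Lemma \ref{lem:franz} shows that $\delta=0$.
\end{proof}

All the numbers $\chi(F)$ are positive. So Theorem C follows from Theorem \ref{thm:local} and Proposition \ref{prp:even}.

\section{Appendix}

\subsection{Parity and orientation of the negative bundles}\label{sub:parity}
We prove Lemma \ref{lem:index}(i). For $g=\mathrm{id}$ the parity statement is due to Wilking \cite{Wi} and the statement on orientations to Radeschi and Wilking \cite[Thm.~B]{RW}.

An automorphism $\alpha$ of a real vector bundle has two homotopy invariants that we need. One is the sign of its determinant. The other is a class $w(\alpha)$ in the first mod $2$ cohomology of the base. To evaluate it on a loop, add the identity of a complementary bundle and take the class of the resulting loop in the stable general linear group, whose components have fundamental group $\Z/2$. If $\alpha$ is $-1$ on a subbundle $N$ and $+1$ on a complement, the invariants are $(-1)^{\operatorname{rk}N}$ and $w_1(N)$. Indeed, the reflections in a line that makes a half turn in the plane form a noncontractible loop.

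For $c\in\Lambda$ let $A_c\in\mathrm O(T_{c(0)}M)$ be $dg$ followed by parallel transport from $c(1)$ back to $c(0)$. Set $w=w(-A)$. For $p\equiv1\bmod2m$ iteration replaces $-A_c$ by $(-A_c)^p$, so it preserves $w$. Let $N$ be the negative bundle over a component $C$ of $C(g,t)$, and let $A^\perp$ be the restriction of $A$ to $v^\perp$. We have $\det(-A^\perp)=(-1)^\varepsilon$ and $w(-A^\perp)=w|_C$. So it suffices to show that $-A^\perp$ is stably homotopic to the reflection that is $-1$ on $N$.

Choose a large odd number $r$ and put $s_i=it/r$. We may compute $N$ on the bundle of normal Jacobi fields along the unit speed geodesic of $v\in C$ that are broken at the $s_i$ and satisfy $Y(s+t)=gY(s)$. In terms of the values $Y_i=Y(s_i)$ the index form is given by the symmetric operator
\[
(HY)_i=Y'(s_i^-)-Y'(s_i^+),\qquad H=U^*+D+U .
\]
Here $D$ is block diagonal and $(UY)_i=-B_iY_{i+1}$, where $\frac trB_i$ is close to parallel transport. For $\rho>1$ consider
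\[
H_\rho=\rho^{-1}U^*+D+\rho U .
\]
If $H_\rho Y=0$, the vectors $\rho^iY_i$, $i\in\Z$, are the values of an unbroken normal Jacobi field. Such fields are bounded, so $Y=0$. Hence $H_\rho$ is invertible for all $\rho>1$.

For $\rho\To\infty$ the operator $\rho^{-1}H_\rho$ tends to $U$. Identify the bundle with $v^\perp\otimes\R^r$ by parallel transport. Then $U$ is homotopic to the product of $A^\perp\oplus\mathrm{id}$ with the negative of a cyclic permutation of $\R^r$. The latter has determinant $-1$, so it can be joined to $\operatorname{diag}(-1,1,\dots,1)$ in $\mathrm O(r)$. Thus $U$ is homotopic to $(-A^\perp)\oplus\mathrm{id}$.

For $\rho=1+\eta$ we have $H_\rho=H+\eta(U-U^*)+O(\eta^2)$. The skew-symmetric form $\Omega$ that $U-U^*$ induces on $\ker H$ is $\pm r$ times the symplectic form on Jacobi fields. It is nondegenerate, because $\ker H$ is the fixed space of a symplectic map of finite order. Multiply $H_\rho$ on both sides by the operator that is $\eta^{-1/2}$ on $\ker H$ and the identity on its orthogonal complement. For $\eta\To0$ the result converges to $H|_{(\ker H)^\perp}\oplus\Omega$. The straight line from $\Omega$ to the identity consists of invertible maps. So $H_\rho$ is homotopic to the reflection that is $-1$ on $N$. \qed

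\subsection{Locally symmetric models}\label{sub:models}
Suppose that $\Orb$ is diffeomorphic to a quotient of a compact rank one symmetric space by a finite group of isometries. By Theorem B, the marked length spectrum of any metric on $\Orb$ with Zoll universal cover can be computed from the symmetric metric. On a projective space a translated geodesic spans an invariant projective line, which is a round sphere. This leads to the following table.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$M$ & $g$ & $t>0$ is a period in the class of $g$ iff\\
\hline\hline
$S^n$ & $g\in\mathrm O(n+1)$ & $g$ rotates some $2$-plane by $2\pi t$\\
$\mathbb{CP}^k$ & $\operatorname{diag}(e^{2\pi i\alpha_0},\dots,e^{2\pi i\alpha_k})$ & $t\equiv\alpha_a-\alpha_b \bmod 1$ for some $a\neq b$\\
$\mathbb{HP}^k$ & $\operatorname{diag}(e^{2\pi i\alpha_0},\dots,e^{2\pi i\alpha_k})$ & $t\equiv\pm\alpha_a\pm\alpha_b \bmod 1$ for some $a\neq b$\\
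\hline
\end{tabular}
\end{center}

For the round sphere and $2t\notin\Z$, the space $Z(g,t)$ is the projective space of the $e^{2\pi it}$-eigenspace of $g$ in $\Co^{n+1}$. Its Euler characteristic is the multiplicity of this eigenvalue. Cappell and Shaneson found nonisomorphic orthogonal representations $V_1,V_2$ of a cyclic group that are equivariantly homeomorphic \cite{CS}. The unit spheres of $V_1\oplus\R$ and $V_2\oplus\R$ are then equivariantly homeomorphic, while the multiplicity of some nonreal eigenvalue differs. Hence the numbers $\chi(Z(g,t))$ are invariants of the smooth orbifold structure but not of the topological one.

\begin{thebibliography}{CDZ}

\bibitem[ALR]{ALR} M.~Amann, C.~Lange and M.~Radeschi, \emph{Odd-dimensional orbifolds with all geodesics closed are covered by manifolds}, Math. Ann. 380 (2021); arXiv:1811.10320.

\bibitem[AS]{AS} M.~S.~Atallah and E.~Shelukhin, \emph{Hamiltonian no-torsion}, Geom. Topol. 27 (2023).

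\bibitem[BTZ]{BTZ} W.~Ballmann, G.~Thorbergsson and W.~Ziller, \emph{Closed geodesics on positively curved manifolds}, Ann. of Math. 116 (1982).

\bibitem[Be]{Be} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CS]{CS} S.~E.~Cappell and J.~L.~Shaneson, \emph{Non-linear similarity}, Ann. of Math. 113 (1981).

\bibitem[CDZ]{CDZ} Z.~Chen, S.~Deng and H.~Zhang, \emph{Infinitely many closed geodesics on manifolds with finite fundamental group}, arXiv:2612.19995.

\bibitem[Di]{Di} J.~Dittmer, \emph{The Berger conjecture for three dimensional manifolds}, arXiv:2610.41006.

\bibitem[Fre]{Fre} D.~S.~Freed, \emph{Reidemeister torsion, spectral sequences, and Brieskorn spheres}, J. Reine Angew. Math. 429 (1992).

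\bibitem[Fri]{Fri} D.~Fried, \emph{Lefschetz formulas for flows}, Contemp. Math. 58, Part III (1987).

\bibitem[GH]{GH} M.~Goresky and N.~Hingston, \emph{Loop products and closed geodesics}, Duke Math. J. 150 (2009).

\bibitem[GG]{GG} D.~Gromoll and K.~Grove, \emph{On metrics on $S^2$ all of whose geodesics are closed}, Invent. Math. 65 (1981).

\bibitem[GT]{GT} K.~Grove and M.~Tanaka, \emph{On the number of invariant closed geodesics}, Acta Math. 140 (1978).

\bibitem[Hi]{Hi} N.~Hingston, \emph{Equivariant Morse theory and closed geodesics}, J. Differential Geom. 19 (1984).

\bibitem[Il1]{Il1} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978).

\bibitem[Il2]{Il2} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983).

\bibitem[La]{La} C.~Lange, \emph{On metrics on $2$-orbifolds all of whose geodesics are closed}, J. Reine Angew. Math. 758 (2020); arXiv:1603.08455.

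\bibitem[LS]{LS} S.~Lin and B.~Schmidt, \emph{Real projective spaces with all geodesics closed}, Geom. Funct. Anal. 27 (2017).

\bibitem[L\"u]{Lu} W.~L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem[Pr]{Pr} C.~Pries, \emph{Geodesics closed on the projective plane}, Geom. Funct. Anal. 18 (2009).

\bibitem[RW]{RW} M.~Radeschi and B.~Wilking, \emph{On the Berger conjecture for manifolds all of whose geodesics are closed}, Invent. Math. 210 (2017); arXiv:1511.07852.

\bibitem[VB]{VB} M.~Vigu\'e-Poirrier and D.~Burghelea, \emph{A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces}, J. Differential Geom. 22 (1985).

\bibitem[Wa]{Wa} Y.~Wang, \emph{A solution to the closed geodesic problem for simply connected manifolds}, arXiv:2612.26942.

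\bibitem[Wi]{Wi} B.~Wilking, \emph{Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. 144 (2001).

\end{thebibliography}

\end{document}
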